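\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\alp}{\boldsymbol{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{\mathrm{d}}
\newcommand{\od}{\mathrm{o}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}
\newcommand{\trP}{\tr_{P^0}}
\newcommand{\Tr}{\operatorname{Tr}_{\C^4}}

\begin{document}

\title[Global solutions of the BDF evolution equation]
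{A short proof of global existence for the Bogoliubov-Dirac-Fock
evolution equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hainzl, Lewin and Sparber showed that the mean-field evolution of the Dirac
sea with an ultraviolet cut-off is uniquely defined for all times and conserves
charge and energy, provided the coupling constant satisfies
$0\leq\alpha<4/\pi$. We give a short, self-contained proof. The equation is a
quadratic ordinary differential equation in the $P^0$-trace class, and both
conservation laws are instances of one commutator identity. Gr\"onwall's
inequality replaces the coercivity of the energy, so that the restriction on
$\alpha$ disappears.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A free relativistic electron is governed by the \emph{Dirac operator}
$$D^0=-i\alp\cdot\nabla+\beta\qquad\text{on }L^2(\R^3,\C^4),$$
with $\alp=(\alpha_1,\alpha_2,\alpha_3)$ and $\beta$ the Dirac matrices. In
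Dirac's picture of the vacuum every state of negative energy is occupied, which
corresponds to the density matrix $P^0=\chi_{(-\infty,0)}(D^0)$. The
Bogoliubov-Dirac-Fock (BDF) model of Chaix and Iracane \cite{CI} describes this
sea, together with any real electrons, by a single orthogonal projector
$P=P^0+Q$. Given an external charge density $n$, it evolves according to
\begin{equation}\label{intro}
i\frac{d}{dt}P=[D_Q,P],\qquad
D_Q=D^0+\alpha(\rho_Q-n)\ast\frac1{|\cdot|}-\alpha\frac{Q(x,y)}{|x-y|},
\end{equation}
where $\rho_Q(x)=\Tr Q(x,x)$. Apart from the last term, the \emph{exchange
term}, the equation goes back to Dirac \cite{D}.

Hainzl, Lewin and Sparber \cite{HLSp} proved that, with an ultraviolet cut-off
and for $0\le\alpha<4/\pi$, equation \eqref{intro} has a unique global solution,
whose charge and energy are constant. They work with Hilbert-Schmidt operators
$Q$ whose density has finite Coulomb energy. For local existence they therefore
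analyze the densities of five commutators, one at a time. Neither the charge nor
the energy is defined on the whole of that space. To differentiate the energy
they pass to the moving projector $\chi_{(-\infty,0)}(D_{Q(t)})$, using results
of Klaus and Scharf \cite{KS} and the theory of generalized traces of
\cite{HLS1}. Conservation of charge comes from an integrality theorem of
\cite{HLS1}, and global existence from the coercivity of the energy
\cite{BBHS,HLS2}. The same general strategy has since been applied to moving
nuclei \cite{Mo} and to graphene \cite{BM}.

The purpose of this note is to prove the theorem without any of these steps. We
solve the equation in the space $\cX$ of $P^0$-trace class operators, on which
the charge, the energy and the vector field are all continuous polynomials. This
space is an ideal in an algebra $\cA$ that contains $D_Q$, and
\begin{equation}\label{key_intro}
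\trP[A,P]=0\qquad\text{for all }A\in\cA,\ P\in P^0+\cX.
\end{equation}
The choice $A=D_Q$ gives the conservation of charge, and $A=D_Q^2$ that of
energy. The latter shows that $D_Q$ grows at most linearly with the
Hilbert-Schmidt norm of $Q$, which excludes blow-up. No density of a commutator
is computed, and no spectral theory of $D_Q$ is needed. We use only textbook
facts: the inequalities of Hardy, Young and Gr\"onwall, the Picard-Lindel\"of
theorem, and the basic properties of trace-class and Hilbert-Schmidt operators
\cite{Si}.

Several ingredients are known, although we prove all of them below. The space
$\cX$ and identity \eqref{proj} come from \cite{HLS1}; see also \cite{BBHS}. The
pair $(\cX,\cA)$ and the cyclicity of the generalized trace belong to the theory
of the restricted Grassmannian \cite{BRT,GO}. The continuity of $Q\mapsto\rho_Q$
on such a space appears in \cite[Lemma~1]{HLS3}, and the idea of obtaining it by
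duality in \cite{CDL}. The closest precedent for our approach is the work of
Canc\`es and Stoltz \cite{CS} on crystals, without exchange term. They solve the
Hartree equation in the analogue of $\cX$, and derive the conservation of charge
from the vanishing of generalized traces of commutators. From \cite{HLSp} we
keep the use of Hardy's inequality, the Fourier estimate for the commutator of a
potential with $P^0$, and the argument that $P^2=P$ persists. What we add is the
use of \eqref{key_intro} with $A=D_Q^2$, and the Gr\"onwall argument. As far as
we know, the resulting extension to all values of $\alpha$ is new.

\medskip

Section \ref{s2} fixes the setting and contains the theorem, which is proved in
Section~\ref{s3}.

\section{Definitions and main result}\label{s2}

The setting is that of \cite{HLSp}. Fix $0<\Lambda<\infty$, let
$B=B(0,\Lambda)\subset\R^3$, and let $\cP_\Lambda$ be the orthogonal projection
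onto
$$\gH_\Lambda=\{f\in L^2(\R^3,\C^4)\ |\ \operatorname{supp}\widehat f\subset B\}.$$
The Fourier transform is unitary. From now on all operators act on
$\gH_\Lambda$. In particular $D^0$ is bounded, and $P^0$ is multiplication in
momentum space by
\begin{equation}\label{symbol}
P^0(p)=\frac12\Big(1-\frac{\alp\cdot p+\beta}{\sqrt{1+|p|^2}}\Big),
\qquad p\in B.
\end{equation}
We write $\gS_1$ and $\gS_2$ for the trace class and the Hilbert-Schmidt class,
$\norm{\cdot}_1$ and $\norm{\cdot}_2$ for their norms, and $\norm{\cdot}_\infty$
for the operator norm.

An operator $Q\in\gS_2$ has a square-integrable momentum kernel
$\widehat Q(p,q)$, which we extend by zero outside $B\times B$. Its
\emph{density} is defined by
\begin{equation}\label{rho}
\widehat{\rho_Q}(k)=(2\pi)^{-3/2}\int_B\Tr\widehat Q(p+k/2,p-k/2)\,dp,
\end{equation}
and lies in $L^2(\R^3)$ by the Cauchy-Schwarz inequality. The \emph{Coulomb
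space} $\cC$ consists of those $\nu$ for which
$\norm{\nu}_\cC:=\norm{\widehat\nu/|k|}_{L^2}$ is finite. We put
$$D(\nu,\mu)=4\pi\int_{\R^3}
\frac{\overline{\widehat\nu(k)}\,\widehat\mu(k)}{|k|^2}\,dk,
\qquad \cH_\Lambda=\{Q\in\gS_2\ |\ \rho_Q\in\cC\},$$
the norm of $\cH_\Lambda$ being $(\norm{Q}_2^2+\norm{\rho_Q}_\cC^2)^{1/2}$. The
external charge density is a real element $n$ of $\cC$. With the notation
$$W_\nu=\cP_\Lambda\Big(\nu\ast\frac1{|\cdot|}\Big)\cP_\Lambda,\qquad
R_Q=\cP_\Lambda\frac{Q(x,y)}{|x-y|}\cP_\Lambda,$$
the mean-field operator is $D_Q=D^0+\alpha W_{\rho_Q-n}-\alpha R_Q$, and the
Cauchy problem reads
\begin{equation}\label{peq}
\left\{
\begin{aligned}
i\frac{d}{dt}P(t)&=[D_{Q(t)},P(t)],\qquad Q(t)=P(t)-P^0,\\
P(t)^2&=P(t),\qquad P(0)=P_I.
\end{aligned}
\right.
\end{equation}
A \emph{solution} on $[0,T)$ is required to satisfy
$Q\in C^1([0,T),\cH_\Lambda)$.

Let $\eps=1-2P^0$, a self-adjoint unitary. Every bounded operator $A$ is the sum
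of its diagonal and off-diagonal parts,
$$A_\dg=\tfrac12(A+\eps A\eps)=P^0AP^0+(1-P^0)A(1-P^0),\qquad
A_\od=\tfrac12(A-\eps A\eps).$$
The \emph{$P^0$-trace class}, denoted by $\gS_1^{P^0}(\gH_\Lambda)$ in
\cite{HLS1,HLSp}, is the Banach space
$$\cX=\{Q\ |\ Q_\dg\in\gS_1,\ Q_\od\in\gS_2\},\qquad
\norm{Q}_\cX=\norm{Q_\dg}_1+\norm{Q_\od}_2\geq\norm{Q}_2 .$$
The \emph{charge} $\trP Q:=\tr Q_\dg$ is a continuous linear form on $\cX$, and
equals $\tr Q$ when $Q\in\gS_1$. Finally, the \emph{BDF energy} is
\begin{equation}\label{energy}
\E(Q)=\trP(D^0Q)-\alpha D(\rho_Q,n)+\frac\alpha2D(\rho_Q,\rho_Q)
-\frac\alpha2\iint_{\R^6}\frac{|Q(x,y)|^2}{|x-y|}\,dx\,dy.
\end{equation}
Lemmas \ref{algebra} and \ref{bounds} below show that $\E$ is well defined on
$\cX$, and that $D_Q$ is bounded for $Q\in\cH_\Lambda$.

\begin{theorem}\label{mt}
Let $\Lambda>0$ and $\alpha\in\R$, and let $n\in\cC$ be real. Let $P_I$ be an
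orthogonal projector with $Q_I=P_I-P^0\in\gS_2$. Then \eqref{peq} has exactly
one maximal solution, and this solution is global:
$$P\in C^1\big([0,\infty),P^0+\cH_\Lambda\big).$$
For every $t\geq0$, the projector $P(t)$ is orthogonal, $Q(t)\in\cX$, and
$$\trP Q(t)=\trP Q_I,\qquad \E(Q(t))=\E(Q_I).$$
\end{theorem}

For $0\leq\alpha<4/\pi$ and $Q_I\in\cH_\Lambda$, this is
\cite[Theorem~1]{HLSp}.

\begin{remark}
The threshold $4/\pi$ is tied to the stability of the vacuum \cite{CIL,BBHS}.
Below it the solution is bounded uniformly in time; see Remark~\ref{uniform}.
For general $\alpha$ we only obtain an exponential bound.
\end{remark}

\section{Proof of Theorem \ref{mt}}\label{s3}

We shall solve
\begin{equation}\label{qeq}
\dot Q=F(Q):=-i[D_Q,P^0+Q],\qquad Q(0)=Q_I,
\end{equation}
in $\cX$. Nothing is lost by working in this space. Indeed, if $P^0+Q$ is
idempotent, then $Q^2=Q-P^0Q-QP^0=\eps Q_\dg$. If also $Q\in\gS_2$, we thus have
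\begin{equation}\label{proj}
Q_\dg=\eps Q^2,\qquad \norm{Q}_\cX\leq\norm{Q}_2^2+\norm{Q}_2 .
\end{equation}
The mean-field operator will belong to the larger space
$$\cA=\{A\text{ bounded}\ |\ A_\od\in\gS_2\},\qquad
\norm{A}_\cA=\norm{A_\dg}_\infty+\norm{A_\od}_2 .$$
Note that $D^0\in\cA$ because $(D^0)_\od=0$, that $\norm{A}_\cA\leq2\norm{A}_2$,
and that taking adjoints preserves the norms of $\cA$ and $\cX$. We begin with
the algebra.

\begin{lemma}\label{algebra}
The space $\cA$ is closed under products. For $A\in\cA$ and $Q\in\cX$,
\begin{equation}\label{ideal}
\norm{AQ}_\cX,\ \norm{QA}_\cX\leq\norm{A}_\cA\norm{Q}_\cX,\qquad
\norm{[A,P^0]}_\cX=\norm{[A,P^0]}_2=\norm{A_\od}_2,
\end{equation}
and
\begin{equation}\label{key}
\trP(AQ)=\trP(QA),\qquad \trP[A,P^0+Q]=0.
\end{equation}
\end{lemma}

\begin{proof}
Any two bounded operators satisfy
$$(AQ)_\dg=A_\dg Q_\dg+A_\od Q_\od,\qquad (AQ)_\od=A_\dg Q_\od+A_\od Q_\dg .$$
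With H\"older's inequality for operators, this gives the first assertion and the
bounds on $AQ$ and $QA$. It also gives
$\trP(AQ)=\tr(A_\dg Q_\dg)+\tr(A_\od Q_\od)$. The factors may be exchanged in
both traces, since $Q_\dg\in\gS_1$ and $A_\od,Q_\od\in\gS_2$. The remaining
claims follow because $[A,P^0]=\eps A_\od$ has no diagonal part.
\end{proof}

The next lemma contains all the estimates on the interaction that we need.

\begin{lemma}\label{bounds}
There is a constant $C=C(\Lambda)$ such that, for $Q\in\gS_2$ and $\nu\in\cC$,
\begin{equation}\label{RW}
\norm{R_Q}_2\leq C\norm{Q}_2,\qquad \norm{W_\nu}_\cA\leq C\norm{\nu}_\cC,
\end{equation}
and, if $Q\in\cX$,
\begin{equation}\label{dual}
\norm{\rho_Q}_\cC\leq C\norm{Q}_\cX,\qquad \trP(W_\nu^*Q)=D(\nu,\rho_Q).
\end{equation}
In particular, $\cX$ embeds continuously in $\cH_\Lambda$.
\end{lemma}

\begin{proof}
Hardy's inequality in the variable $x$ and the cut-off give
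$$\norm{R_Q}_2^2\leq\iint\frac{|Q(x,y)|^2}{|x-y|^2}\,dx\,dy
\leq4\iint|\nabla_xQ(x,y)|^2\,dx\,dy\leq4\Lambda^2\norm{Q}_2^2 .$$

The momentum kernel of $W_\nu$ is $w(p-q)$ on $B\times B$, where
$w(k)=4\pi(2\pi)^{-3/2}\,\widehat\nu(k)/|k|^2$. By the inequalities of Young
and Cauchy-Schwarz,
$$\norm{W_\nu}_\infty\leq\int_{|k|\leq2\Lambda}|w(k)|\,dk\leq C\norm{\nu}_\cC,$$
as $|k|^{-2}$ is locally integrable in $\R^3$. The symbol \eqref{symbol} is
smooth on $\R^3$, hence Lipschitz on $B$. Therefore
\begin{align*}
\norm{[W_\nu,P^0]}_2^2&=\iint_{B\times B}|w(p-q)|^2\,|P^0(q)-P^0(p)|^2\,dp\,dq\\
&\leq C\int_{\R^3}|k|^2|w(k)|^2\,dk\leq C\norm{\nu}_\cC^2,
\end{align*}
which proves \eqref{RW}.

Now let $Q\in\cX$, and suppose first that $\widehat\nu$ vanishes near the
origin. Then $w\in L^2$, so that $W_\nu\in\gS_2$ and $W_\nu^*Q\in\gS_1$. By
\eqref{rho},
$$\trP(W_\nu^*Q)=\tr(W_\nu^*Q)
=\iint\overline{w(p-q)}\,\Tr\widehat Q(p,q)\,dp\,dq=D(\nu,\rho_Q).$$
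For such $\nu$, \eqref{ideal} and \eqref{RW} yield
$|D(\nu,\rho_Q)|\leq C\norm{\nu}_\cC\norm{Q}_\cX$. Choose
$\widehat\nu=\chi_{\{|k|>\delta\}}\,\widehat{\rho_Q}$, which is allowed since
$\rho_Q\in L^2$. Then $D(\nu,\rho_Q)=4\pi\norm{\nu}_\cC^2$, so
$\norm{\nu}_\cC\leq C\norm{Q}_\cX$, and $\delta\to0$ gives the bound in
\eqref{dual}. Both sides of the identity in \eqref{dual} are now continuous in
$\nu\in\cC$, and they agree on a dense subspace.
\end{proof}

From here on the hypotheses of Theorem \ref{mt} are in force. We first construct
the solution locally in time.

\begin{lemma}\label{local}
Equation \eqref{qeq} has a unique maximal solution $Q\in C^1([0,T),\cX)$, and
$\norm{Q(t)}_\cX$ is unbounded if $T<\infty$. The operators $P(t)=P^0+Q(t)$ are
orthogonal projectors, and $P$ is the unique maximal solution of \eqref{peq}.
\end{lemma}

\begin{proof}
By Lemma \ref{bounds}, $Q\mapsto D_Q$ is a continuous affine map from $\cX$ to
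$\cA$. By \eqref{ideal}, $F:\cX\to\cX$ is then a continuous polynomial of degree
at most two, hence Lipschitz on bounded sets. Since $Q_I\in\cX$ by \eqref{proj},
the Picard-Lindel\"of theorem gives the first assertion.

Because $n$ and $\alpha$ are real, $D_{Q^*}=D_Q^*$ and $F(Q^*)=F(Q)^*$, so
uniqueness forces $Q(t)^*=Q(t)$. The bounded operator $M=P^2-P$ solves the
linear equation $i\dot M=[D_{Q(t)},M]$, whose coefficient is norm continuous,
and $M(0)=0$. Hence $M\equiv0$. As $\cX$ embeds in $\cH_\Lambda$, it follows
that $P$ solves \eqref{peq}.

Conversely, let $P^0+\tilde Q$ be any solution of \eqref{peq}. Then $\tilde Q$
and $\tilde Q_\od$ are $C^1$ with values in $\gS_2$, so
$\tilde Q_\dg=\eps\tilde Q^2$ is $C^1$ with values in $\gS_1$. Thus $\tilde Q$
is a $C^1$ solution of \eqref{qeq} in $\cX$, and therefore a restriction of $Q$.
\end{proof}

We turn to the two conservation laws.

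\begin{lemma}\label{conservation}
The functions $\trP Q(t)$ and $\E(Q(t))$ are constant on $[0,T)$.
\end{lemma}

\begin{proof}
By \eqref{key} with $A=D_Q$,
$$\frac{d}{dt}\trP Q=-i\trP[D_Q,P]=0.$$
The form $D(\cdot,\cdot)$ is symmetric on real densities. The last integral in
\eqref{energy} equals $\tr(R_QQ)$, where
$$\tr(R_QQ')=\iint\frac{\Tr\big(Q(x,y)Q'(y,x)\big)}{|x-y|}\,dx\,dy$$
is a bounded symmetric bilinear form on $\gS_2$. Since $Q$ is $C^1$ in $\cX$,
the product rule and \eqref{dual} give
$$\frac{d}{dt}\E(Q)=\trP(D^0\dot Q)+\alpha D(\rho_Q-n,\rho_{\dot Q})
-\alpha\tr(R_Q\dot Q)=\trP(D_Q\dot Q).$$
Now apply both identities in \eqref{key}, the second with $A=D_Q^2\in\cA$:
\[
2\trP(D_Q\dot Q)=\trP(D_Q\dot Q+\dot QD_Q)=-i\trP[D_Q^2,P]=0.\qedhere
\]
\end{proof}

It remains to exclude blow-up.

\begin{corollary}\label{global}
The solution of Lemma \ref{local} is global, that is, $T=\infty$.
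\end{corollary}

\begin{proof}
Set $N(t)=1+\norm{Q(t)}_2^2$, so that $\norm{Q}_\cX\leq2N$ by \eqref{proj}.
Below, $C$ depends only on $\Lambda$, $\alpha$, $n$ and $\E(Q_I)$. After
completing the square, the conservation of energy reads
\begin{equation}\label{square}
2\pi\alpha\norm{\rho_Q-n}_\cC^2
=\E(Q_I)+\frac\alpha2D(n,n)-\trP(D^0Q)+\frac\alpha2\tr(R_QQ).
\end{equation}
By \eqref{ideal} and \eqref{RW}, the right-hand side is at most $CN$ in absolute
value. Hence $|\alpha|\,\norm{\rho_Q-n}_\cC\leq C\sqrt N$, and \eqref{RW} gives
$\norm{D_Q}_\cA\leq C\sqrt N$. Moreover $\tr(Q[D_Q,Q])=0$ by cyclicity of the
ordinary trace, since $Q\in\gS_2$. Therefore
$$\dot N=2\tr(Q\dot Q)=-2i\tr\big(Q[D_Q,P^0]\big)
\leq2\norm{Q}_2\norm{D_Q}_\cA\leq CN.$$
Gr\"onwall's inequality yields $\norm{Q(t)}_\cX\leq2N(0)e^{Ct}$ on $[0,T)$, so
$T=\infty$ by Lemma \ref{local}. This completes the proof of Theorem \ref{mt}.
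\end{proof}

\begin{remark}\label{uniform}
For $0\leq\alpha<4/\pi$, the proof in \cite{HLSp} also shows that the solution
is bounded uniformly in time. This can be read off from \eqref{square} by the
argument of \cite{BBHS}. By \eqref{proj} we have
$\trP(D^0Q)=\tr(|D^0|Q^2)\geq\norm{Q}_2^2$, while Kato's inequality
$|x|^{-1}\leq\frac\pi2|\nabla|$ gives $\tr(R_QQ)\leq\frac\pi2\tr(|D^0|Q^2)$.
Consequently
$$\Big(1-\frac{\pi\alpha}4\Big)\norm{Q(t)}_2^2\leq\E(Q_I)+\frac\alpha2D(n,n),$$
and by \eqref{proj} and \eqref{dual} the norms of $Q(t)$ in $\cX$ and
$\cH_\Lambda$ stay bounded as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBHS} V. Bach, J.-M. Barbaroux, B. Helffer, and H. Siedentop,
\emph{On the stability of the relativistic electron-positron field},
Comm. Math. Phys. \textbf{201} (1999), 445--460.

\bibitem{BRT} D. Belti\c{t}\u{a}, T.~S. Ratiu, and A.~B. Tumpach,
\emph{The restricted Grassmannian, Banach Lie-Poisson spaces, and coadjoint
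orbits}, J. Funct. Anal. \textbf{247} (2007), 138--168.

\bibitem{BM} W. Borrelli and U. Morellini,
\emph{Global well-posedness in a Hartree-Fock model for graphene},
J. Phys. A \textbf{58} (2025), no. 21; arXiv:2411.14028.

\bibitem{CDL} \'E. Canc\`es, A. Deleurence, and M. Lewin,
\emph{A new approach to the modeling of local defects in crystals: the reduced
Hartree-Fock case}, Comm. Math. Phys. \textbf{281} (2008), 129--177.

\bibitem{CS} \'E. Canc\`es and G. Stoltz,
\emph{A mathematical formulation of the random phase approximation for
crystals}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{29} (2012),
887--925.

\bibitem{CI} P. Chaix and D. Iracane,
\emph{From quantum electrodynamics to mean field theory: I. The
Bogoliubov-Dirac-Fock formalism}, J. Phys. B \textbf{22} (1989), 3791--3814.

\bibitem{CIL} P. Chaix, D. Iracane, and P.-L. Lions,
\emph{From quantum electrodynamics to mean field theory: II. Variational
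stability of the vacuum of quantum electrodynamics in the mean-field
approximation}, J. Phys. B \textbf{22} (1989), 3815--3828.

\bibitem{D} P.~A.~M. Dirac,
\emph{Discussion of the infinite distribution of electrons in the theory of the
positron}, Proc. Camb. Philos. Soc. \textbf{30} (1934), 150--163.

\bibitem{GO} T. Goli\'nski and A. Odzijewicz,
\emph{Hierarchy of Hamilton equations on Banach Lie-Poisson spaces related to
restricted Grassmannian}, J. Funct. Anal. \textbf{258} (2010), 3266--3294.

\bibitem{HLS1} C. Hainzl, M. Lewin, and \'E. S\'er\'e,
\emph{Existence of a stable polarized vacuum in the Bogoliubov-Dirac-Fock
approximation}, Comm. Math. Phys. \textbf{257} (2005), 515--562.

\bibitem{HLS2} C. Hainzl, M. Lewin, and \'E. S\'er\'e,
\emph{Self-consistent solution for the polarized vacuum in a no-photon QED
model}, J. Phys. A \textbf{38} (2005), 4483--4499.

\bibitem{HLS3} C. Hainzl, M. Lewin, and \'E. S\'er\'e,
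\emph{Existence of atoms and molecules in the mean-field approximation of
no-photon quantum electrodynamics}, Arch. Ration. Mech. Anal. \textbf{192}
(2009), 453--499.

\bibitem{HLSp} C. Hainzl, M. Lewin, and C. Sparber,
\emph{Existence of global-in-time solutions to a generalized Dirac-Fock type
evolution equation}, Lett. Math. Phys. \textbf{72} (2005), 99--113.

\bibitem{KS} M. Klaus and G. Scharf,
\emph{The regular external field problem in quantum electrodynamics},
Helv. Phys. Acta \textbf{50} (1977), 779--802.

\bibitem{Mo} U. Morellini,
\emph{Relativistic electrons coupled with Newtonian nuclear dynamics},
arXiv:2310.13501.

\bibitem{Si} B. Simon, \emph{Trace Ideals and their Applications},
London Math. Soc. Lecture Note Series, vol.~35, Cambridge University Press,
1979.

\end{thebibliography}

\end{document}
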